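\documentclass[reprint,aps,pra]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Closing the Carbon--Hydrogen Stretch Decay Channel of the Silicon T Centre with Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonradiative decay limits the emission efficiency and optical cyclicity of the silicon T centre. Deuteration slows the decay driven by the carbon--hydrogen stretch, and tension normal to the mirror plane of the defect slows it further, but neither removes it. We show analytically, in a six-state model of the bound hole, that a compression of about 33~MPa within the mirror plane does. This stress cancels decay into every mirror-even vibrational state, for any isotope, and makes all remaining decay conserve the electron spin. If the stretch is the only loss, the efficiency is then unity even with protium. For recent multimode first-principles rates, which include other losses, we derive the highest efficiency that stress can approach at fixed couplings. It is at least 86.5\% for deuterium, above the 83\% previously predicted with those rates. A calibrated closed-form model gives about 88\% under 1.4~GPa of biaxial tension.
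\end{abstract}

\maketitle

\section{Introduction}

Colour centres in silicon connect long-lived spins to telecommunications-band photons in a host suited to integrated optics. The T centre, in which two carbon atoms and a hydrogen atom replace one silicon atom~\cite{Safonov1996}, emits at 1326~nm and has an electron spin in its ground state~\cite{Bergeron2020}. Two quantities limit its use as a spin-photon interface. The efficiency $\eta$ is the probability that an excitation yields a photon. The cyclicity $C$ is the mean number of excitations per spin flip.

Kazemi \textit{et al.}~\cite{Kazemi2025} discovered that deuteration lengthens the excited-state lifetime from 0.885 to 4.807~$\mu$s. Treating the C--H stretch as the only active vibration, they calculated a 285-fold drop in the nonradiative rate and inferred $\eta_\mathrm{H}\approx18\%$ and $\eta_\mathrm{D}\approx98\%$. On the assumption that nonradiative decay randomizes the spin, they predicted a 278-fold gain in cyclicity in a cavity.

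Vegh, Zhouyin and Guo~\cite{Vegh2026} have since reproduced both lifetimes with an anharmonic multimode calculation. They find a drop of only 20.6, with $\eta_\mathrm{H}=15\%$ and $\eta_\mathrm{D}=79\%$. They also state the mirror selection rule that couples the stretch to one hole orbital. Using it, they predict that 0.20~GPa of tension normal to the mirror plane raises $\eta_\mathrm{D}$ to 83\%. Their rates are summed over spin.

In this work, we show that the orbital in question can be emptied completely. The required stress lies within the mirror plane and is six times weaker; no stress along the normal has this effect. The same stress eliminates spin flips from every decay channel, so that the hydrogen isotope no longer limits the cyclicity. We then optimize the efficiency over all stresses and exceed the 83\% of Ref.~\cite{Vegh2026} using its own rates. The treatment is analytical, and all numbers follow from the cited inputs.

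\section{Hole States of the T Centre}

We use the axes $c\parallel[001]$, along the C--C bond, $p\parallel[110]$, and $n\parallel[\bar110]$, normal to the mirror plane. The unpaired ground-state electron occupies an orbital that is odd under the mirror~\cite{Dhaliah2022}. In the excited state this orbital holds a singlet pair, which binds a hole. Without spin-orbit coupling the hole has three low-lying states derived from the valence-band maximum. The in-plane orbitals $\ket{c}$ and $\ket{p}$ are even, and the normal orbital $\ket{n}$ is odd. Adding spin gives the six-state model
\begin{equation}
H=\sum_{\alpha\beta}e_{\alpha\beta}\ket{\alpha}\!\bra{\beta}+\frac{\Delta}{3}\,(1-2\,\mathbf L\cdot\mathbf S),
\label{eq:H}
\end{equation}
where $\Delta=44$~meV and $e$ is real and symmetric. Its two lowest Kramers doublets are TX$_0$ and TX$_1$.

A stress $\sigma$ that preserves the mirror, with tension positive, changes $e$ by~\cite{BirPikus}
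\begin{equation}
\begin{aligned}
\delta e_{cc}&=\beta\sigma_{cc}, &\quad \delta e_{pp}&=\beta_+\sigma_{pp}+\beta_-\sigma_{nn},\\
\delta e_{cp}&=\gamma\sigma_{cp}, & \delta e_{nn}&=\beta_-\sigma_{pp}+\beta_+\sigma_{nn},
\end{aligned}
\label{eq:stress}
\end{equation}
apart from a common shift, with $\beta_\pm=(\beta\pm\gamma)/2$. To leading order in $e/\Delta$, \cref{eq:H} is the $J=3/2$ Hamiltonian that Clear \textit{et al.}~\cite{Clear2024} fitted to stress and Zeeman spectra. Their parameters (\cref{app:stress}) give $\beta=50.7$~meV/GPa, $\gamma=26.0$~meV/GPa and, at zero stress,
\begin{equation}
(e_{cc},e_{pp},e_{nn},e_{cp})=(0,\,1.216,\,3.011,\,0.110)~\text{meV}.
\label{eq:measured}
\end{equation}
We write $w$ for the weight of the normal orbital in TX$_0$. At zero stress it is $w_0=0.029$, and the two principal in-plane orbitals have weights 0.603 and 0.368.

Where absolute rates are needed, we take them from \cref{tab:input}. As in Ref.~\cite{Vegh2026}, stress changes the hole state while the transition energy and local couplings are held fixed.

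\begin{table}[h]
\caption{Zero-stress results from Table~II of Ref.~\cite{Vegh2026}. Rates are in $10^3$~s$^{-1}$, and the squared hole amplitude at the defect is in $10^{-5}$~\AA$^{-3}$. Parentheses give the share of the normal orbital.}
\label{tab:input}
\begin{ruledtabular}
\begin{tabular}{lll}
 & TX$_0$ & TX$_1$\\
\hline
Squared amplitude & 3.628 (3.19\%) & 1.887 (44.53\%)\\
Radiative, H & 173.74 & 125.53\\
Nonradiative, H & 949.88 (37.1\%) & 2659.21 (93.4\%)\\
Radiative, D & 175.92 & 126.83\\
Nonradiative, D & 46.07 (46.8\%) & 157.08 (93.4\%)\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Decay under Stress}

Nonradiative decay divides into two channels according to the mirror parity of the final vibrational state. The symmetric channel, with rate $\Gamma_\mathrm{S}$, contains every overtone of the C--H stretch and all their even combinations with other modes. It therefore contains the whole mechanism of Ref.~\cite{Kazemi2025}. The antisymmetric channel requires an odd vibration, such as the out-of-plane bend, although the stretch can still take up energy in it.

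Our first result concerns the stress at which
\begin{equation}
e_{cc}=e_{pp}<e_{nn},\qquad e_{cp}=0 .
\label{eq:axial}
\end{equation}
We call this the axial point. There $\Gamma_\mathrm{S}=0$ for every isotope, however anharmonic the vibrations and however nonlinear their coupling. With a magnetic field along $n$, the total spin-flip rate $\Gamma_\mathrm{flip}$ vanishes as well, including the contributions of the antisymmetric channel and the phonon sideband. Emission polarized along $n$ keeps more than 82\% of its zero-stress rate.

For the measured Hamiltonian, the axial point is reached by a uniaxial compression of 33~MPa, applied in the mirror plane at $7.4^\circ$ from $[110]$. A small error $\delta\sigma$ in its magnitude leaves
\begin{equation}
\frac{\Gamma_\mathrm{S}}{\Gamma_\mathrm{S}^{(0)}}
=\frac{\Gamma_\mathrm{flip}}{\Gamma_\mathrm{flip}^{(0)}}
=\frac{w}{w_0}\approx\left(\frac{\delta\sigma}{34~\text{MPa}}\right)^{2},
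\label{eq:tolerance}
\end{equation}
where $(0)$ denotes zero stress. No calculated rate enters this relation. The suppression exceeds the deuteration factor of 20.6 within $\pm7$~MPa, and the factor of 285 within about $\pm2$~MPa. It multiplies the gain from deuteration.

If the stretch alone drives the decay, the axial point gives $\eta=1$ for both isotopes. With multimode rates the antisymmetric channel survives, and the best efficiency lies at a different stress.

Our second result is that optimum. The least upper bound $\eta^*$ of the efficiency over all stresses equals the efficiency of the best single real orbital. This holds both for \cref{eq:H} and for the six-band envelope model of Ref.~\cite{Vegh2026}. In the latter, \cref{tab:input} alone implies
\begin{equation}
\eta^*_\mathrm{D}\ge 86.5\%,\qquad \eta^*_\mathrm{H}\ge 20.7\% .
\label{eq:bound}
\end{equation}

The optimum is approached at strong stress. To estimate how strong, we calibrate \cref{eq:H} to Ref.~\cite{Vegh2026} (\cref{app:calibration}). As \cref{tab:eta} shows, the calibrated model reproduces the published deuterium efficiencies at $\pm0.2$~GPa to about one percentage point. It predicts $\eta_\mathrm{D}\approx88\%$ under 1.4~GPa of biaxial tension in the (001) plane.

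\begin{table*}[t]
\caption{TX$_0$ energy $E$, orbital weights and efficiencies in the six-state model calibrated to Ref.~\cite{Vegh2026}. Energies are in meV relative to $e_{cc}$. The zero-stress row is an input, and the compression row fixes one parameter. The row for $+0.2$~GPa is a test, and the remaining rows are predictions.}
\label{tab:eta}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Stress (GPa) & $e_{pp}$ & $e_{nn}$ & $E$ & $(\rho_{cc},\rho_{pp},\rho_{nn})$ & $\eta_\mathrm{H}$ (\%) & $\eta_\mathrm{D}$ (\%) & $\eta_\mathrm{D}$ in Ref.~\cite{Vegh2026}\\
\hline
None & 3.45 & 5.08 & 1.268 & (0.691, 0.233, 0.0764) & 15.5 & 79.2 & 79.2\\
$\sigma_{nn}=-0.2$ & 2.54 & $-6.38$ & $-4.186$ & (0.199, 0.077, 0.724) & 5.5 & 49.3 & 50\\
$\sigma_{nn}=+0.2$ & 4.36 & 16.54 & 1.863 & (0.636, 0.354, 0.0102) & 18.4 & 83.8 & 83\\
Axial point & 0 & $>0$ & 0 & (0.5, 0.5, 0) & 16.9 & 81.9 & \\
$\sigma_{pp}=\sigma_{nn}=1.0$ & 65.32 & 66.95 & 9.652 & (0.945, 0.028, 0.0268) & 21.0 & 86.7 & \\
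$\sigma_{pp}=\sigma_{nn}=1.4$ & 90.07 & 91.70 & 10.737 & (0.965, 0.018, 0.0170) & 21.9 & 87.6 & \\
$\sigma_{pp}=\sigma_{nn}\to\infty$ & $\infty$ & $\infty$ & $\Delta/3$ & (1, 0, 0) & 23.6 & 89.3 & \\
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Theory}

Let $\psi_{\alpha m}$ be the hole amplitude on orbital $\alpha$ with spin $m$. The couplings to vibrations and light do not act on spin, so the electron left after recombination has spin $m$. The amplitude to reach a vibrational and photonic final state $f$ is $\sum_\alpha M_{f\alpha}\psi_{\alpha m}$, and time reversal lets us take $M$ real. Define
\begin{equation}
N_{\alpha\beta}=\frac{2\pi}{\hbar}\sum_f M_{f\alpha}M_{f\beta}\,\delta(E_\mathrm{ZPL}-E_f),
\end{equation}
where $E_\mathrm{ZPL}$ is the transition energy and the sum runs over states with no photon. Define $R$ likewise for states with one photon, and let $G=R+N$. All three matrices are positive semidefinite. The nuclear masses, anharmonicity and nonlinear couplings enter only through them. The golden rule gives the rate into spin $m$ and the efficiency as
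\begin{equation}
\Gamma_m=\psi_m^\dagger G\,\psi_m,\qquad
\eta=\frac{\Tr R\rho}{\Tr G\rho},
\label{eq:rates}
\end{equation}
with $\rho=\mathrm{Re}\sum_m\psi_m\psi_m^\dagger$. The same equations hold in Ref.~\cite{Vegh2026}, where $\psi_{\alpha m}$ is the envelope averaged over the localized electron [their Eq.~(9)].

Because the electron orbital is odd, even vibrational states are reached only from $\ket n$, and odd ones only from $\ket c$ and $\ket p$~\cite{Vegh2026}. Hence
\begin{equation}
\Gamma_\mathrm{S}=N_{nn}\,w .
\label{eq:GS}
\end{equation}
The mirror also acts on spin. With spin quantized along $n$, it separates the hole states into the span of $\ket{c\uparrow},\ket{p\uparrow},\ket{n\downarrow}$ and the time reverse of that span. A field along $n$ preserves this separation and makes $\uparrow$ and $\downarrow$ the ground eigenstates. Within each sector the normal orbital is the only one with the minority spin, so
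\begin{equation}
\Gamma_\mathrm{flip}=G_{nn}\,w .
\label{eq:flip}
\end{equation}
One weight thus controls both the stretch loss and the spin flips.

We now find when it vanishes. Rotate the in-plane axes so that $e$ is diagonal, with entries $e_1\le e_2$ and $e_3=e_{nn}$. The spin-orbit term is $\Delta$ times the projector onto $J=1/2$. In the basis $\ket{1\uparrow},-i\ket{2\uparrow},-\ket{n\downarrow}$, the $J=1/2$ state of the sector is $u=(1,1,1)^T/\sqrt3$, so
\begin{equation}
H=\mathrm{diag}(e_1,e_2,e_3)+\Delta\,uu^T .
\label{eq:sector}
\end{equation}

Suppose an eigenvector has $\psi_3=0$. The third row of the eigenvalue equation gives $\psi_1+\psi_2=0$, and the first two rows then give $e_1=e_2$. Conversely, suppose $e_1=e_2<e_3$. Then $H-e_1$ is a sum of two positive rank-one terms, and its kernel is spanned by $h=(1,-1,0)^T/\sqrt2$. If instead $e_3<e_1=e_2$, the vector $l=(1,1,-2)^T/\sqrt6$ has lower energy than $h$. \Cref{eq:axial} is therefore necessary and sufficient for an isolated lowest doublet with $w=0$. That doublet is
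\begin{equation}
\tfrac{1}{\sqrt2}(\ket c+i\ket p)\ket{\uparrow},\qquad
\tfrac{1}{\sqrt2}(\ket c-i\ket p)\ket{\downarrow}.
\end{equation}
These are eigenstates of $L_n$ and $S_n$, so an isotropic Zeeman term along $n$ leaves them unchanged. By \cref{eq:stress}, a normal stress cannot alter $e_{cp}$, and so never reaches the axial point.

To treat nearby stresses, put $s=e_2-e_1$ and $a=e_3-(e_1+e_2)/2$. For $e\ll\Delta$ the Hamiltonian acts in the span of $h$ and $l$, with $H_{ll}-H_{hh}=2a/3$ and $H_{hl}=-s/(2\sqrt3)$. Its ground state is $h\cos(\varphi/2)+l\sin(\varphi/2)$, where
\begin{equation}
\tan\varphi=\frac{\sqrt3\,s}{2a},\qquad
w=\frac{1-\cos\varphi}{3}\approx\frac{s^2}{8a^2}.
\label{eq:w}
\end{equation}
Inserting the measured parameters gives \cref{eq:tolerance} (\cref{app:stress}). The in-plane block of $\rho$ is at most $0.603$ times the identity at zero stress, and is $0.5$ times the identity at the axial point. Every rate fed by the in-plane orbitals, including emission polarized along $n$, therefore keeps a fraction of at least $0.5/0.603>0.82$.

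The zero is stable against corrections to \cref{eq:H}. In any mirror-symmetric model obeying \cref{eq:rates}, the normal orbital has a single complex amplitude $z$ in each sector. Near the axial point $z\propto(e_{cc}-e_{pp})/2+ie_{cp}$, so its phase winds once around a loop of stresses enclosing that point. A continuous correction smaller than $|z|$ on the loop preserves the winding number, and $z$ must still vanish inside. Moderate central-cell effects or admixtures of higher envelope states therefore move the zero without removing it.

Orienting the magnetic field is not a substitute for stress. Quantize the spin along any axis, and choose a real unit vector $x$ orthogonal to the real and imaginary parts of $G^{1/2}\psi_\uparrow$. Then
\begin{align}
\Gamma_\downarrow&\ge|x^TG^{1/2}\psi_\downarrow|^2=x^TG^{1/2}\rho\,G^{1/2}x\nonumber\\
&\ge\lambda_{\min}(G)\,\lambda_{\min}(\rho),
\end{align}
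and the same bound holds for $\Gamma_\uparrow$. By time reversal, all states of a Kramers doublet have the same $\rho$, and $\lambda_{\min}(\rho)=w_0$ at zero stress. Provided that every orbital can decay, so that $G$ is positive definite, no weak field makes the unstressed centre perfectly cyclic.

Finally, we bound the efficiency. Any positive semidefinite $\rho$ is a nonnegative sum of matrices $vv^T$ with $v$ real. By \cref{eq:rates}, $\eta$ is then a weighted mean of single-orbital efficiencies, and
\begin{equation}
\frac{\Tr R\rho}{\Tr G\rho}\le\eta^*\equiv\max_v\frac{v^TR\,v}{v^TG\,v}.
\label{eq:ceiling}
\end{equation}
Since $\beta$ and $\gamma$ are nonzero, a general stress can add any symmetric matrix to $e$, up to a common shift. Adding $U(1-vv^T)$ for a unit vector $v$ and letting $U\to\infty$ confines the hole to that orbital, so the bound is sharp. \Cref{app:limit} proves this step for the six-band model.

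\Cref{eq:ceiling} applies in particular to the in-plane block of the zero-stress $\rho$, whose rates we can bound from \cref{tab:input}. The squared normal amplitudes of the two doublets have the ratio
\begin{equation}
q=\frac{3.628\times0.0319}{1.887\times0.4453}=0.1377,
\label{eq:q}
\end{equation}
which is below 0.1381 allowing for rounding. The normal orbital cannot supply more than the whole radiative rate of TX$_1$, so it supplies at most $q$ times that rate in TX$_0$. The slightly larger photon energy of TX$_1$ only strengthens this inequality.

For deuterium, in the units of \cref{tab:input}, the in-plane radiative rate is thus at least $175.92-0.1381\times126.83=158.4$. The in-plane nonradiative rate is at most $0.5325\times46.07<24.6$. The corresponding protium values are 156.4 and 598.0. Substitution into \cref{eq:ceiling} gives \cref{eq:bound}.

\section{Discussion}

The axial point has close relatives in other emitters. Pure heavy holes give spin-conserving transitions in quantum dots, where hole mixing limits the cyclicity~\cite{Dreiser2008}. Two external controls have been used to cancel the in-plane anisotropy of a dot~\cite{Trotta2012}, and strain has been proposed for tuning nonradiative rates at defects in boron nitride~\cite{Wu2019}. For the T centre, Clear \textit{et al.}~\cite{Clear2024} found field directions that make emission into one linearly polarized mode cyclic, leaving other decay to be outrun by Purcell enhancement. To our knowledge, the joint cancellation of the stretch channel and of all spin-flip decay has not been identified before.

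\Cref{eq:flip} also revises the cyclicity expected from deuteration alone. Complete spin mixing gives $C=2/(1-\eta)$, or about 125 at $\eta_\mathrm{D}=98.4\%$~\cite{Kazemi2025}. With a field along $n$, \cref{tab:input} instead gives $C\le3.2$ for protium and $C\le10.3$ for deuterium. In a cavity polarized along $n$, deuteration gains a factor of at most about 16, compared with the 278 anticipated. At the axial point the model sets no limit on $C$, with or without a cavity. Within $\pm2$~MPa of it, the number of $n$-polarized photons per spin flip is more than 200 times its unstressed value.

Effects outside the model will keep the cyclicity finite. Thermal occupation of TX$_1$ adds about $\tfrac23\exp(-1.76~\text{meV}/k_BT)$ to $w$, which is $5\times10^{-3}$ at 4.2~K and $3\times10^{-7}$ at 1.4~K. Brief excursions to TX$_1$ can also flip the spin. Taking the 2.76~ps transfer time of Ref.~\cite{Vegh2026} as a guide, their rate is about 50~s$^{-1}$ at 0.9~K, so spin readout should be performed below 1~K. A weak field misaligned by $\vartheta$ adds a flip probability $\sin^2(\vartheta/2)$, which is $8\times10^{-5}$ at $1^\circ$. Hyperfine mixing, direct hole-spin relaxation and laser-induced processes are not treated.

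The finite size of the electron orbital also corrects \cref{eq:rates}, here as in Refs.~\cite{Kazemi2025,Vegh2026}. For an inversion-symmetric envelope we expect a residual spin-flip amplitude of second order in the ratio of electron and hole radii. With radii of 0.30 and 2.29~nm~\cite{Vegh2026}, this suggests an effective $w$ of order $3\times10^{-4}$, or 1\% of $w_0$. We have not calculated the coefficient. It will decide whether a real centre follows \cref{eq:tolerance} beyond about two orders of magnitude.

The efficiency gain is more modest and depends on the rates of Ref.~\cite{Vegh2026}. With those rates the axial point itself gives $\eta_\mathrm{D}\approx82\%$, and we do not recover the 98\% of the stretch-only model. \Cref{eq:bound} is a limit at fixed couplings, and the finite-stress values of \cref{tab:eta} are model estimates. The transition energy is the main concern at gigapascal stress, since a 10~meV red shift would cost roughly 2.5 percentage points. Biaxial tension is favourable because its two main contributions to the shift appear to cancel (\cref{app:calibration}). It also acts equally on all centres whose C--C bond is normal to a (001) film.

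The axial point can be located without an absolute intensity measurement. As the stress approaches it, the zero-phonon line should become fully polarized along $n$, the in-plane hole $g$ factors should fall nearly to zero, and spin pumping in a field along $n$ should slow according to \cref{eq:tolerance}. The lifetimes there would distinguish the two decay models. The stretch-only model predicts that the giant isotope effect disappears, with $\tau_\mathrm{D}/\tau_\mathrm{H}\approx1$, whereas the calibrated multimode rates give about 4.8.

\section{Conclusion}

Within the six-state model, a compression of about 33~MPa closes the C--H stretch decay channel of the T centre, which deuteration and normal stress only weaken. It also makes every remaining decay conserve the electron spin. These results need only mirror symmetry and the measured hole Hamiltonian, and they hold for every isotopic variant. We have also derived the highest efficiency that stress can approach. For the available multimode rates it is at least 86.5\% with deuterium, and we estimate about 88\% under 1.4~GPa of biaxial tension.

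\appendix

\section{Stress parameters}
\label{app:stress}

In cubic axes a strain $\epsilon$ contributes $e_{ii}=-3b\,\epsilon_{ii}$ and $e_{ij}=-\sqrt3\,d\,\epsilon_{ij}$ for $i\ne j$. On $J=3/2$ the first term of \cref{eq:H} becomes $-\tfrac13\sum_{ij} e_{ij}J_iJ_j$ plus a constant, which is the strain Hamiltonian of Ref.~\cite{Clear2024}. Hooke's law and a rotation to $(c,p,n)$ give \cref{eq:stress}, with
\begin{equation}
\beta=\frac{-3b}{C_{11}-C_{12}},\qquad \gamma=\frac{-\sqrt3\,d}{2C_{44}} .
\end{equation}
We use $(C_{11},C_{12},C_{44})=(165.7,\,63.9,\,79.6)$~GPa~\cite{Wortman1965}.

Ref.~\cite{Clear2024} reports $b=-1.72(12)$~eV and $d=-2.39(14)$~eV. Its internal strain has principal values $-4.3(3)\times10^{-4}$ and $-6.3(2)\times10^{-4}$ along in-plane axes tilted by $7.7(5)^\circ$ from $p$ and $c$. Thus $\epsilon_{pp}=-4.336\times10^{-4}$, $\epsilon_{cc}=-6.264\times10^{-4}$ and $\epsilon_{cp}=0.266\times10^{-4}$, where the sense of $p$ is chosen to make the last positive. It follows that $(e_{cc},e_{pp},e_{nn})=(-3.232,-2.016,-0.221)$~meV and $e_{cp}=0.110$~meV. A common shift gives \cref{eq:measured}.

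At zero stress $s=1.236$~meV and $a=2.403$~meV, so $\cos\varphi=0.9135$ and $w_0=0.0288$. Two results check our conventions. The doublet splitting $(4a^2/9+s^2/3)^{1/2}=1.75$~meV agrees with the measured 1.76~meV~\cite{Bergeron2020}. With $g_1=1.226$, the hole $g$ factor along $n$ is $g_1(1+2\cos\varphi)=3.47$, against the observed 3.5~\cite{Clear2024}. We neglect the cubic Zeeman term, whose scale is $0.3~\mu$eV/T.

For a uniaxial stress $\sigma$ along $\hat p\cos\theta+\hat c\sin\theta$, \cref{eq:axial} requires, in meV and GPa,
\begin{equation}
\begin{aligned}
1.216+\sigma\,(38.35\cos^2\theta-50.7\sin^2\theta)&=0,\\
0.110+26.0\,\sigma\sin\theta\cos\theta&=0 .
\end{aligned}
\end{equation}
Eliminating $\sigma$ gives $50.7t^2+287.4t-38.35=0$ for $t=\tan\theta$. The root $t=0.130$ gives $\theta=7.4^\circ$ and $\sigma=-33.0$~MPa. There $a=2.64$~meV is positive, and the doublet splitting $2a/3$ is 1.76~meV. The other root is a tension of 25~MPa about $10^\circ$ from $c$, with a smaller splitting. The quoted parameter errors make these stresses uncertain by roughly 20\%.

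An error $\delta\sigma$ in the compression leaves $s=1.236~\text{meV}\times|\delta\sigma|/(33.0~\text{MPa})$. \Cref{eq:w} then gives $w\approx0.0274\,(\delta\sigma/33.0~\text{MPa})^2$, and division by $w_0$ gives \cref{eq:tolerance}.

\section{Strong-stress limit}
\label{app:limit}

The six-band Hamiltonian of Ref.~\cite{Vegh2026} has the form $K+H_\mathrm{so}+V$. The kinetic matrix $K$ is quadratic and positive definite in the wavevector, and $H_\mathrm{so}\ge0$ is the second term of \cref{eq:H}. The potential $V$ is bounded and spin independent, with an attractive Coulomb tail. The amplitude entering \cref{eq:rates} is $\int g\,\Psi\,d^3r$, where $\Psi$ is the envelope and $g\ge0$ is the square-integrable electron density.

Add $UP$, with $P=1-vv^T$. Since $\braket{v|\mathbf L|v}=0$ for real $v$, the Hamiltonian restricted to orbital $v$ is a scalar Schr\"odinger operator with continuum threshold $\Delta/3$. It has a unique positive ground state $\phi$, with energy $E_\infty<\Delta/3$.

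Let $\Sigma_U$ be the lowest eigenvalue of the matrix $H_\mathrm{so}+UP$. It bounds the continuum of the full problem from below, and it tends to $\Delta/3$ as $U\to\infty$. Using $v\phi$ as a trial state shows that for large $U$ there is a normalized ground state $\Psi_U$ with energy $E_U\le E_\infty$. Because $V$ is bounded, both $\langle K\rangle$ and $U\|P\Psi_U\|^2$ stay bounded. Any sequence $U\to\infty$ therefore has a subsequence on which $E_U$ converges and $\Psi_U$ converges weakly in the Sobolev space $H^1$ to some $\Psi$ with $P\Psi=0$.

This limit is nonzero. Indeed $\braket{\Psi_U|V|\Psi_U}\le E_\infty-\Sigma_U$, and the left side converges to $\braket{\Psi|V|\Psi}$ because $V$ vanishes at infinity. Hence $\braket{\Psi|V|\Psi}\le E_\infty-\Delta/3<0$.

Testing the eigenvalue equation against functions in orbital $v$ removes the term $UP$. Thus $\Psi$ is an eigenfunction of the scalar operator with energy at most $E_\infty$, and must equal $v\phi$ times a nonzero spinor. By weak convergence $\int g\Psi_U\to\int g\Psi$, which is nonzero because $\int g\phi>0$. Consequently $\rho/\Tr\rho\to vv^T$, as required.

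\section{Calibration details}
\label{app:calibration}

Here \cref{eq:H} stands in for the calculation of Ref.~\cite{Vegh2026}, whose doublet splitting of 3.05~meV exceeds the measured one. Its parameters therefore differ from \cref{eq:measured}. We use the bulk values $b=-2.10$~eV and $d=-4.85$~eV~\cite{Laude1971}, so that $\beta=61.87$ and $\gamma=52.75$~meV/GPa. We neglect the small tilt of the in-plane axes and take $\ket c$ lowest, as in \cref{eq:measured}.

Each row of \cref{eq:sector} reads $(e_{\alpha\alpha}-E)\psi_\alpha=-\tfrac{\Delta}{3}\sum_\beta\psi_\beta$. For distinct orbital energies this gives
\begin{equation}
\frac3\Delta+\sum_\alpha\frac1{e_{\alpha\alpha}-E}=0,\qquad
\rho_{\alpha\alpha}\propto\frac{1}{(e_{\alpha\alpha}-E)^2},
\label{eq:secular}
\end{equation}
and $\rho$ is diagonal. The choice $(e_{cc},e_{pp},e_{nn})=(0,3.45,5.08)$~meV gives $E=1.268$ and 4.319~meV, with weights
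\begin{equation}
\begin{aligned}
\text{TX}_0&:\ (0.6905,\ 0.2331,\ 0.0764),\\
\text{TX}_1&:\ (0.0173,\ 0.4265,\ 0.5562).
\end{aligned}
\end{equation}
These reproduce the 3.05~meV splitting and the ratio $q$ of \cref{eq:q}. The amplitude shares in \cref{tab:input} also contain the density of each orbital at the defect. That factor cancels in $q$ and is absorbed here into $R$ and $N$.

The in-plane nonradiative rates of the two doublets are 24.51 and 10.37 for deuterium, and 597.5 and 175.5 for protium. They give two linear equations for $N_{cc}$ and $N_{pp}$. The normal-orbital rates of TX$_0$, 21.56 and 352.4, give $N_{nn}$. In units of $10^3$~s$^{-1}$,
\begin{equation}
(N_{cc},N_{pp},N_{nn})=
\begin{cases}
(27.7,\ 23.2,\ 282) & \text{D},\\
(736,\ 382,\ 4610) & \text{H}.
\end{cases}
\end{equation}
Using TX$_1$ instead gives $N_{nn}=264$ and 4470. We attribute the difference to its 3~meV larger transition energy, which indicates a sensitivity of about 2\% per meV for deuterium.

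The two deuterium radiative rates leave one free parameter $R_{pp}\ge0$:
\begin{equation}
\begin{aligned}
R_{cc}&=230.3-0.254\,R_{pp},\\
R_{nn}&=220.9-0.759\,R_{pp}.
\end{aligned}
\end{equation}
Across the allowed range of $R_{pp}$, the efficiency at $\sigma_{nn}=-0.2$~GPa falls monotonically from 49.3\% to 20\%. The published 50\% therefore selects $R_{pp}\approx0$, and we set it to zero. For protium this gives $R_{cc}=227.4$ and $R_{nn}=218.6$. \Cref{tab:eta} then follows from \cref{eq:stress,eq:rates,eq:secular}.

Under 1.4~GPa of biaxial tension, $E-\tfrac13\Tr e$ falls by 48~meV. The piezospectroscopic coefficient $A_2=16.2$~meV/GPa~\cite{Clear2024}, with tension taken positive, adds $2A_2\sigma=45$~meV to the transition energy. This near cancellation rests on a linear extrapolation and has not been tested at such a stress.

\end{document}
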